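\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Arg}{\operatorname{Arg}}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}
\title[Markings of a plane curve germ]{Markings and meridians of a singular plane curve germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'{\i}n and Mattei showed that a topological conjugacy between plane curve singularities can be replaced, without changing its homotopy class on the complements, by one that lifts to the minimal resolutions. We give a short proof that uses neither Waldhausen's theorem nor Jaco--Shalen--Johannson theory. It applies to any isomorphism of the local fundamental groups that preserves meridians.
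\end{abstract}

\maketitle
\tableofcontents

\section*{Vocabulary}

-- We write $\mb D_r=\{|z|\le r\}\subset\mb C$ and $\mb S^1=\partial\mb D_1\cong\mb R/\mb Z$. A \emph{unit} is a smooth complex function without zeros.

-- In the total transform of a curve, the \emph{valence} of a component counts the other components that it meets. A \emph{rupture component} has valence at least $3$. The rupture components and the strict transforms of the branches are called \emph{principal}.

-- A \emph{chain} is a path $D_0,\dots,D_{l+1}$ in the dual tree, with $l\ge0$, whose principal members are exactly its two ends. A \emph{dead branch} is a path $D_0,\dots,D_l$, with $l\ge1$, in which only $D_0$ is principal and $D_l$ has valence $1$.

\section{Introduction}

Fix two singular germs of holomorphic curves $S,S'\subset(\mb C^2,0)$. By a \emph{conjugacy} we mean a germ of homeomorphism of $(\mb C^2,0)$ that carries $S$ to $S'$ and, as in \cite{MM}, respects the orientations of $\mb C^2$ and of the curves. The \emph{excellent} conjugacies are those having a lift to the minimal resolutions that is
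\begin{itemize}
\item a homeomorphism between neighbourhoods of the exceptional divisors,
\item holomorphic near the double points of the total transform,
\item fibre-preserving along each component, away from these points.
\end{itemize}
A conjugacy $h$ induces an isomorphism $h_*:\Gamma\to\Gamma'$ between the local fundamental groups of the complements, up to inner automorphisms. A \emph{marking} is a class of conjugacies having the same $h_*$. The complements are aspherical, so this amounts to being homotopic on the complements.

That equisingular curves are conjugate is classical; a short proof by blow-ups is given in \cite{BKW}. It does not allow one to prescribe the marking, which is needed in the classification of foliations \cite{MM2}. Our purpose is to give a simple proof of the main result of \cite{MM}.

\begin{thmm}[Mar\'{\i}n--Mattei]\label{A}
Each marking contains an excellent conjugacy.
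\end{thmm}

The proof in \cite{MM} deforms $h$ in stages. Waldhausen's theorem gives a homeomorphism of $3$-manifolds. This is straightened using the uniqueness of the JSJ tori and of the Seifert fibrations, and then extended to dimension four, separately for each kind of piece. The extension may change the marking, which is restored by Dehn twists and obstruction theory. For the closed link of a normal surface singularity, Popescu-Pampu \cite[Theorem 9.7]{PP}, building on Neumann \cite{Neu}, had proved the analogous three-dimensional statement.

We use none of these results. We keep only one property of $h$: it sends \emph{meridians}, the small positive loops around the branches, to meridians.

\begin{thmm}\label{B}
An isomorphism $\varphi:\Gamma\to\Gamma'$ that maps the set of meridians onto the set of meridians is induced by an excellent conjugacy.
\end{thmm}

The proof rests on three observations.
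\begin{enumerate}[(1)]
\item The loops around the rupture components can be recognized in $\Gamma$. They generate the centres of the non-abelian centralizers, and the equation of $S$ winds positively along them.
\item If one builds a $\varphi$-equivariant map between the universal covers of the plumbed $3$-manifolds, the marking is right from the start. Over a chain this map is $\varphi\otimes\mb R$.
\item A homeomorphism that commutes with the circle actions of the plumbing is a rotation on each plumbing torus. It therefore extends to dimension four by a formula, which is holomorphic at the double points.
\end{enumerate}
Apart from textbook facts on Milnor balls, Seifert fibrations and trees, we quote one theorem, which concerns surfaces: the Fenchel--Nielsen isomorphism theorem (Theorem \ref{FN}).

Several ingredients are borrowed. Plumbing is due to Mumford \cite{Mum}, and our rays are a variant of A'Campo's real oriented blow-up, see \cite{PP2}. Lemma \ref{HJ} is the Hirzebruch--Jung algorithm, which plays the same role in \cite{Neu,PP,MM}. The argument of Proposition \ref{cent} is standard for graph manifolds; it is essentially that of Croke and Kleiner \cite[Lemmas 3.5 and 3.7]{CK}. Realizing an isomorphism first on the base and then on the fibres goes back to \cite{OVZ}; see \cite{FLS} for piece-by-piece constructions on graph manifolds.

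\medskip
The text is arranged as follows.

-- Section \ref{s2} recalls the definitions and states the theorem precisely.

-- Section \ref{s3} describes the Milnor tube of one curve and the centralizers in its group.

-- Section \ref{s4} compares two curves and proves Theorems \ref{A} and \ref{B}.

-- Section \ref{s5} draws a consequence for the mapping class group.

\section{Marked germs and their conjugacies}\label{s2}

The definitions are those of \cite[\S2]{MM}. Objects attached to $S'$ carry a prime.

\subsection{Resolution and local systems}
Let $\mb B$ be a closed Milnor ball for $S$, and $f$ a reduced equation of $S$. Let $E:\mc B\to\mb B$ be the minimal sequence of blow-ups for which $\mc D=E^{-1}(S)$ has normal crossings. The exceptional components of $\mc D$ are spheres, the strict transforms are discs, and the dual graph is a tree. We write $\nu_D\ge1$ for the order of $f\circ E$ along a component $D$. A star indicates that $S$, or $\mc D$, has been removed from a set.

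A \emph{local system} consists of two kinds of data. For each double point $s$ of $\mc D$, holomorphic coordinates $(x_s,y_s)$ identify a closed neighbourhood $\Omega_s$ of $s$ with $\mb D_1\times\mb D_1$, and $\mc D\cap\Omega_s$ with $\{x_sy_s=0\}$. The $\Omega_s$ are disjoint and lie in the interior of $\mc B$. Put
$$D_s=D\cap\Omega_s,\qquad K_D=D\setminus\bigcup_s\operatorname{int}D_s .$$
For each component $D$, a smooth disc fibration $\rho_D$ retracts a closed tubular neighbourhood of $D$ onto $D$; it is understood that $\rho_D^{-1}(K_D)$ meets no other component. One requires:
\begin{enumerate}[(i)]
\item if $D$ is exceptional, $\rho_D$ is holomorphic over $K_D$;
\item if $D$ is a strict transform, the fibres over $\partial D$ lie in $\partial\mc B$;
\item if $D_s=\{y_s=0\}$, then $x_s\circ\rho_D=x_s$ where $|x_s|\le1/2$, and likewise with $x_s$ and $y_s$ exchanged.
\end{enumerate}
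We fix arbitrary local systems for $S$ and $S'$.

\subsection{Tubes and excellent homeomorphisms}
For small $\eta>0$, the \emph{Milnor tubes} are $T_\eta=\mb B\cap\{|f|\le\eta\}$ and $\mc T_\eta=E^{-1}(T_\eta)$.

\begin{defin}\label{exc}
A homeomorphism $\Phi:(T_\eta,S)\to(T'_{\eta'},S')$ is \emph{excellent} if it lifts to a homeomorphism $\phi:\mc T_\eta\to\mc T'_{\eta'}$ such that
\begin{enumerate}[(a)]
\item $\phi$ is holomorphic near the double points of $\mc D$;
\item for each component $D$, with image $D'$, the map $\phi$ sends $\mc T_\eta\cap\rho_D^{-1}(K_D)$ onto $\mc T'_{\eta'}\cap\rho_{D'}^{-1}(K_{D'})$, and $\rho_{D'}\circ\phi=\phi\circ\rho_D$ there.
\end{enumerate}
\end{defin}

\subsection{Markings and meridians}
Let $\Gamma=\pi_1(\mb B^*)$. By \cite{Mil}, the space $\mb B^*$ is aspherical, and the inclusions of $T_\eta^*$ and of $\mb B_\varepsilon^*$, for a smaller ball $\mb B_\varepsilon$, are homotopy equivalences. So a conjugacy $h$ induces a homomorphism $h_*:\Gamma\to\Gamma'$, defined up to inner automorphisms, and $h^{-1}$ induces its inverse.

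A \emph{meridian} is an element of $\Gamma$ freely homotopic to the oriented boundary of a small holomorphic disc transverse to $S\setminus\{0\}$. The meridians generate $\Gamma$, because $\mb B\setminus\{0\}$ is simply connected. Hence the winding number of $f$,
$$\deg:\Gamma\to\mb Z,$$
is the only homomorphism equal to $1$ on all of them. An isomorphism $\Gamma\to\Gamma'$ \emph{preserves meridians} if it maps the set of meridians of $S$ onto that of $S'$.

\begin{lema}\label{mer}
If $h$ is a conjugacy, then $h_*$ preserves meridians.
\end{lema}

\begin{proof}
Around a point of $S\setminus\{0\}$ and its image, choose bidiscs $U$, $U'$ in which the curves are coordinate axes, with $h(U)\subset U'$. Let $\Delta\subset U$ be a small holomorphic disc transverse to $S$. Since $h$ respects the orientations, $h(\Delta)$ has intersection number $+1$ with $S'$. This number is the class of $h(\partial\Delta)$ in $\pi_1(U'^*)=\mb Z$, so $h(\partial\Delta)$ is a meridian. The same applies to $h^{-1}$.
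\end{proof}

Here is the precise form of Theorem \ref{B}. For $\varphi=h_*$ it gives Theorem \ref{A}, in the precise form \cite[Th\'eor\`eme 2.9]{MM}.

\begin{teo}\label{main}
Let $\varphi:\Gamma\to\Gamma'$ be an isomorphism preserving meridians. For all small $\eta,\eta'>0$ there is an excellent homeomorphism $\Phi:T_\eta\to T'_{\eta'}$, respecting the orientations, such that $\Phi_*=\varphi$ up to an inner automorphism.
\end{teo}

\section{Topology of the Milnor tube}\label{s3}

\subsection{The plumbed manifold}\label{plumb}
Let $C=\{x_s=0\}$ and $D=\{y_s=0\}$ be the components through a double point $s$. Replace $x_s$ by $x_s\circ\rho_D$ near $D_s$, and $y_s$ by $y_s\circ\rho_C$ near $C_s$. By (iii), nothing changes near $s$. We obtain smooth coordinates $(x,y)$ around $C_s\cup D_s$, holomorphic near $s$. In them $\rho_C$ and $\rho_D$ are the projections onto the axes, and $f\circ E$ is $x^{\nu_C}y^{\nu_D}$ times a unit.

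Since $K_D$ has non-empty boundary, the line bundle $\mc O(D)$ is smoothly trivial near $K_D$. So there is a function $w_D$ near $K_D$ which is locally a unit times a reduced equation of $D$. Near $\partial D_s$ it has the form $x^kye^{\kappa}$, with $k\in\mb Z$ and $\kappa$ smooth. Multiplying it by $e^{-\chi\kappa}$, for a cut-off function $\chi$, we arrange that
\begin{equation}\label{glue}
w_D=x^ky\quad\text{near }\partial D_s,\qquad k=k(D,s).
\end{equation}
For small $\delta>0$, a closed neighbourhood $N$ of $\mc D$ is then formed by the pieces
$$N_D=K_D\times\mb D_\delta,\qquad N_s=\{|x|,|y|\le1,\ \min(|x|,|y|)\le\delta\},$$
where the coordinates on $N_D$ are $(\rho_D,w_D)$. They meet only over the circles $\partial D_s$.

Put $M_D=K_D\times\mb S^1$, with $\mb S^1$ acting on the second factor. Identify $\partial D_s\times\mb S^1$ with a torus $\mb T_s=\{|x|=|y|=1\}$ by \eqref{glue}, and do the same for $C$. Gluing the $M_D$ along these tori gives the \emph{plumbed manifold} $M$. On $\mb T_s=M_C\cap M_D$, the circle of $M_C$ rotates $x$ and the circle of $M_D$ rotates $y$. Define
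$$\Arg:N^*\to M,\qquad \Arg=\Big(\rho_D,\frac{w_D}{|w_D|}\Big)\text{ on }N_D^*,\qquad \Arg=\Big(\frac{x}{|x|},\frac{y}{|y|}\Big)\text{ on }N_s^*.$$

We sweep out $N$ by \emph{rays} starting on $\mc D$, with parameter $t\in[0,\delta]$. In $N_D$ they are the radii of the discs, and $t=|w_D|$. In $N_s$ the arguments of $x,y$ stay fixed, while $(|x|,|y|)$ moves straight towards $(1,1)$ from a point of $L=\{(r_1,r_2)\in[0,1]^2:r_1r_2=0\}$; here $t=\min(|x|,|y|)$. The two definitions agree on $N_D\cap N_s$. Thus $N^*=R\times(0,\delta]$, where the compact space $R$ of rays is $M$ with each $\mb T_s$ thickened to $\mb T_s\times L$.

\begin{lema}\label{tube}
If $\delta$, and then $\eta$, are small enough, there is a continuous function $\lambda:R\to(0,\delta)$ such that $\mc T_\eta$ is the subset $\{t\le\lambda\}$ of $N$. In particular $\Arg:\mc T_\eta^*\to M$ is a homotopy equivalence.
\end{lema}

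\begin{proof}
On $N_D$, the function $f\circ E$ is $w_D^{\nu_D}$ times a unit. Along a ray of $N_s$, both $|x|$ and $|y|$ are non-decreasing and one of them equals $t$. So on all rays
$$\frac{d}{dt}\log|f\circ E|\ge\frac1t-\text{const},$$
which is positive if $\delta$ is small. Take $\eta$ below the minimum of $|f\circ E|$ on the closure of $\mc B\setminus N$.
\end{proof}

From now on $\Gamma=\pi_1(M)$. A circle orbit in $M_D$ has degree $\nu_D>0$, and it is a meridian when $D$ is a strict transform.

\subsection{Chains and dead branches}
A non-principal component has self-intersection at most $-2$, since otherwise it could be blown down, against minimality. It lies on exactly one chain or dead branch. A dead branch starts at a rupture component: if it started at a strict transform, it would contain every exceptional curve, including the last one, whose self-intersection is $-1$.

Consider a chain or a dead branch. Put $s_j=D_j\cap D_{j+1}$ and
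$$W=\mb T_{s_0}\cup M_{D_1}\cup\dots\cup M_{D_l},\qquad\Lambda=H_1(\mb T_{s_0};\mb Z),\qquad\Lambda_{\mb R}=\Lambda\otimes\mb R.$$
For $1\le j\le l$, write $K_{D_j}=\mb S^1\times[j-1,j]$, where the first coordinate extends the local coordinate on the circle around $s_{j-1}$ and the inverse of the one around $s_j$. At the end of a dead branch, the circle $\mb S^1\times\{l\}$ is instead collapsed to a point. The gluing maps \eqref{glue} are group isomorphisms of tori, so
\begin{equation}\label{W}
W=(\Lambda_{\mb R}/\Lambda)\times[0,l],
\end{equation}
except that for a dead branch a family of parallel circles is collapsed at level $l$. The piece $M_{D_j}$ lies over $[j-1,j]$. For every member $D_j$, ends included, the circle of $M_{D_j}$ acts on $W\cap M_{D_j}$ by translation along the class $c_j\in\Lambda$ of its orbits.

Let $a_j$ be the class of the circle factor of $K_{D_j}\times\{1\}$. By \eqref{glue},
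$$c_{j-1}=a_j+k^-c_j,\qquad c_{j+1}=-a_j+k^+c_j,$$
where $k^-,k^+$ are the exponents of $w_{D_j}$ at $s_{j-1},s_j$. At the end of a dead branch we put $k^+=0$; this defines $c_{l+1}$, the class of the collapsed circles. The section $w_{D_j}=1$ of the normal bundle has indices $-k^-$ and $-k^+$, so $k^-+k^+=-D_j\cdot D_j$. Therefore
\begin{equation}\label{rec}
c_{j-1}+c_{j+1}=b_jc_j,\qquad b_j=-D_j\cdot D_j\ge2\qquad(1\le j\le l).
\end{equation}
Orient $\Lambda$ by its basis $(c_0,c_1)$, and put $p=\det(c_0,c_{l+1})$.

\begin{lema}\label{HJ}
We have $p\ge l+1$. If an isomorphism $\Lambda\to\Lambda'$ between two such lattices sends $c_0,c_{l+1}$ to $c'_0,c'_{l'+1}$, then $l=l'$ and it sends every $c_j$ to $c'_j$.
\end{lema}

\begin{proof}
By \eqref{rec}, $\det(c_j,c_{j+1})=1$ for all $j$. The numbers $d_j=\det(c_j,c_{l+1})$ satisfy $d_{j-1}-d_j=(b_j-2)d_j+(d_j-d_{j+1})$. By descending induction,
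$$p=d_0>d_1>\dots>d_{l+1}=0.$$
The vectors $c$ with $\det(c_j,c)=1$ form the coset $c_{j+1}+\mb Zc_j$, and $c_{j+1}$ is the only one with $0\le\det(c,c_{l+1})<d_j$. So the sequence is determined by its two ends and the orientation. The ends determine the orientation, since $p>0$.
\end{proof}

For a dead branch, $W$ is a solid torus. We identify its universal cover with $\mb D_1\times\mb R$ by
\begin{equation}\label{solid}
(\tau c_0+\sigma c_{l+1},\,r)\longmapsto(z,\tau),\qquad z=(1-r/l)\,e^{2\pi i\sigma}.
\end{equation}
In the basis $(c_l,c_{l+1})$ the primitive vector $c_0$ is $pc_l-qc_{l+1}$, with $q$ prime to $p$. So $\Lambda$ is spanned by $c_{l+1}$ and $(c_0+qc_{l+1})/p$, and the deck group is generated by
\begin{equation}\label{u}
u(z,\tau)=(e^{2\pi iq/p}z,\ \tau+1/p).
\end{equation}
Translation in $\tau$ extends the circle action of $M_{D_0}$ to $W$. The orbit space is a \emph{cone disc}: a disc with coordinate $z^p$ and one cone point, of order $p\ge2$. On its boundary $z^p$ is the local coordinate of $D_0$ at $s_0$, since both are characters of $\mb T_{s_0}$ of degree $0$ on $c_0$ and $1$ on $c_1$.

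\subsection{Blocks and their tree}
For $D$ principal, the \emph{block} $B_D$ is the union of $M_D$ and the solid tori of the dead branches starting at $D$. It carries a circle action. The orbit space $\Sigma_D$ is $K_D$ with cone discs attached, an oriented orbifold with non-empty boundary.

If $D$ is a strict transform, $\Sigma_D$ is an annulus. If $D$ is a rupture component, $\Sigma_D$ is a sphere with at least three holes or cone points. Its Euler characteristic is then negative, unless it is a disc with two cone points of order $2$. In that case, by Lemma \ref{HJ}, both dead branches would consist of a single $(-2)$-curve attached to $D$. The corresponding rows of the intersection matrix of $E^{-1}(0)$ would agree modulo $2$. This is impossible, as that matrix has determinant $\pm1$.

We use the following standard facts \cite[\S\S2--3]{Sco}. The universal cover $\wt B_D$ is a principal $\mb R$-bundle over the orbifold universal cover $\wt\Sigma_D$. The action of $\mb R$, which we call the \emph{flow}, lifts the circle action. Its time-one map $c$ is central in $\pi_1(B_D)$, and $F=\pi_1(B_D)/\langle c\rangle$ is the orbifold group of $\Sigma_D$. The boundary tori of $B_D$ are $\pi_1$-injective. For a rupture component, $\Sigma_D$ has a hyperbolic metric with geodesic boundary, so that:
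\begin{itemize}
\item[(F1)] $F$ is not cyclic, and each non-trivial element has cyclic centralizer;
\item[(F2)] each boundary line of $\wt\Sigma_D$ has infinite cyclic stabilizer, and no non-trivial element preserves two of these lines.
\end{itemize}

The blocks, joined by the pieces $W$ of the chains, make $M$ a graph of spaces with $\pi_1$-injective edge spaces. So its universal cover $\wt M$ is a tree of spaces \cite{SW,Ser}. Call the tree $X$. A vertex $v$ is a copy $\wt B_v$ of some $\wt B_D$, with base $\wt\Sigma_v$. An edge $e$ is a copy $\wt W_e=\Lambda_{\mb R}\times[0,l]$ of the universal cover of some chain piece. The group $\Gamma$ acts on $X$ without inversions.

The stabilizer $\Gamma_v$ is a copy of $\pi_1(B_D)$. Let $c_v\in\Gamma_v$ be the time-one map of the flow, and put $F_v=\Gamma_v/\langle c_v\rangle$. Then
$$c_{\gamma v}=\gamma c_v\gamma^{-1},\qquad\deg c_v>0.$$
The stabilizer of an edge $e=vw$ is $\Gamma_e=\Lambda$, with $c_v=c_0$ and $c_w=c_{l+1}$. As $p\neq0$,
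\begin{equation}\label{indep}
\langle c_v\rangle\cap\langle c_w\rangle=1\quad\text{for adjacent }v,w.
\end{equation}
A vertex over a strict transform is a \emph{leaf}: it has a single edge, and $\Gamma_v\cong\mb Z^2$. The $c_v$ of the leaves are exactly the meridians. We call the other vertices \emph{inner}. The edges at an inner vertex correspond to the boundary lines of $\wt\Sigma_v$. By (F1) its stabilizer is non-abelian, with centre $\langle c_v\rangle$.

\subsection{Centralizers}

\begin{prop}\label{cent}
\begin{enumerate}[(1)]
\item The map $v\mapsto c_v$ is injective, and the centralizer of $c_v$ is $\Gamma_v$. Distinct vertices $v,w$ are adjacent if and only if $c_v$ and $c_w$ commute.
\item The non-abelian centralizers of non-trivial elements of $\Gamma$ are exactly the groups $\Gamma_v$ with $v$ inner.
\end{enumerate}
\end{prop}

\begin{proof}
By (F2), an element fixing two edges at a vertex $w$ lies in $\langle c_w\rangle$. With \eqref{indep} this has two consequences. A non-trivial element fixes no path of three edges. And $c_v$, which fixes every edge at $v$, fixes no further edge at a neighbour of $v$; so its fixed subtree is exactly the star of $v$.

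(1) If $c_v=c_w$, then $w$ lies in the star of $v$, and $w=v$ by \eqref{indep}. Hence $\gamma$ commutes with $c_v$ if and only if $\gamma v=v$. Taking $\gamma=c_w$ gives the last assertion.

(2) Let $\gamma\ne1$ have non-abelian centralizer $Z$. If $\gamma$ fixed no vertex, $Z$ would act on its axis by translations. This action would be faithful, so $Z$ would be cyclic. Therefore $\gamma$ fixes a non-empty subtree, of diameter at most $2$. The group $Z$ fixes the centre of this subtree, and hence a vertex $v$. This vertex is inner, since $Z\subset\Gamma_v$ is non-abelian. The image of $Z$ in $F_v$ is not cyclic, because a central extension of a cyclic group is abelian. It centralizes the image of $\gamma$, so $\gamma\in\langle c_v\rangle$ by (F1), and $Z=\Gamma_v$. The converse follows from (1).
\end{proof}

\section{Proof of the main theorem}\label{s4}

Fix an isomorphism $\varphi:\Gamma\to\Gamma'$ preserving meridians. We realize it on the trees, then on the plumbed manifolds, and then on the tubes.

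\subsection{Conjugacy of the trees}

\begin{prop}\label{tree}
There is a $\varphi$-equivariant isomorphism $X\to X'$, $v\mapsto v'$, sending leaves onto leaves, such that $\varphi(c_v)=c_{v'}$.
\end{prop}

\begin{proof}
The $c_v$ of the leaves are the meridians. By Proposition \ref{cent}(2), the other $c_v$ are the generators of positive degree of the centres of the non-abelian centralizers of non-trivial elements. Since $\deg'\circ\,\varphi=\deg$, both descriptions are preserved by $\varphi$. So the formula $\varphi(c_v)=c_{v'}$ defines an equivariant bijection of vertices, which preserves adjacency by Proposition \ref{cent}(1).
\end{proof}

\subsection{Construction of a plumbing isomorphism}
A \emph{plumbing isomorphism} is a homeomorphism $M\to M'$ that maps each $M_D$ onto some $M_{D'}$ and commutes there with the circle actions.

\begin{prop}\label{three}
The isomorphism $\varphi$ is induced by a plumbing isomorphism.
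\end{prop}

We need the orbifold form of the Dehn--Nielsen theorem.\footnote{In the language of \cite{Mar}, this is the case of finitely generated Fuchsian groups without parabolic elements, and $\wt\Sigma$ is the hyperbolic plane together with the arcs of discontinuity.}

\begin{teo}[Fenchel--Nielsen, see \cite{Mar}]\label{FN}
Let $\Sigma,\Sigma'$ be compact connected oriented $2$-orbifolds with non-empty boundary and negative Euler characteristic. Let $\theta$ be an isomorphism of their orbifold groups that maps the family of stabilizers of the boundary lines of $\wt\Sigma$ onto that of $\wt\Sigma'$. Then there is a $\theta$-equivariant homeomorphism $\wt\Sigma\to\wt\Sigma'$.
\end{teo}

\begin{proof}[Proof of Proposition \ref{three}]
We construct a $\varphi$-equivariant homeomorphism $G:\wt M\to\wt M'$ over the isomorphism of trees. It is enough to define it on one piece $\wt W_e$ or $\wt B_v$ in each $\Gamma$-orbit, equivariantly under the stabilizer of that piece.

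\smallskip
\emph{Step 1: the chains.} Let $e=vw$ be an edge and $e'=v'w'$. By Proposition \ref{tree}, $\varphi$ restricts to an isomorphism $\Gamma_e=\Lambda\to\Gamma'_{e'}=\Lambda'$ sending $c_0,c_{l+1}$ to $c'_0,c'_{l'+1}$. By Lemma \ref{HJ}, $l=l'$ and $\varphi(c_j)=c'_j$ for all $j$. In the coordinates \eqref{W}, put
$$G=(\varphi\otimes\mb R)\times\mathrm{id}:\ \Lambda_{\mb R}\times[0,l]\longrightarrow\Lambda'_{\mb R}\times[0,l].$$
For $0\le j\le l+1$, this matches the parts lying over $M_{D_j}$ and $M_{D'_j}$ and commutes with their flows. By equivariance, $G$ is now defined on every $\wt W_e$.

\smallskip
\emph{Step 2: the base of a block.} Fix a vertex $v$ over $D$, and let $\theta:F_v\to F_{v'}$ be induced by $\varphi$. Step 1 defines $G$ on the planes $\wt B_v\cap\wt W_e$. Dividing by the flow gives a $\theta$-equivariant homeomorphism $\psi_0$ between the corresponding boundary lines of $\wt\Sigma_v$ and $\wt\Sigma_{v'}$. It respects their orientations. Indeed, if the chain is numbered from $D$, then $c_1$ projects to the positive loop around $s_0$ in $D$, and $\varphi(c_1)=c'_1$.

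We extend $\psi_0$ to a $\theta$-equivariant homeomorphism $\psi:\wt\Sigma_v\to\wt\Sigma_{v'}$. For a leaf, the bases are annuli and $\psi_0$ is given on one side, so we take a product. For an inner vertex, $\psi_0$ is given on the whole boundary. Thus Theorem \ref{FN} applies and provides an equivariant homeomorphism $\psi$. By (F2), $\psi^{-1}\psi_0$ preserves each boundary line. It commutes with a translation of that line, so it is increasing, and linear interpolation is an equivariant isotopy from it to the identity. Spreading this isotopy over a collar, we obtain $\psi=\psi_0$ on the boundary.

In particular $\psi$ preserves orientation. It descends to a homeomorphism $\Sigma_D\to\Sigma_{D'}$ that matches cone points of equal orders. Positively parametrized discs around given points of a surface are unique up to isotopy. So after an isotopy fixing the boundary and the cone points, we may assume that this homeomorphism maps cone discs onto cone discs and preserves their coordinates $z^p$.

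\smallskip
\emph{Step 3: the dead branches.} Let $\wt W\subset\wt B_v$ be a component of the preimage of the solid torus of a dead branch, with coordinates \eqref{solid}. By Step 2, $\psi$ maps the disc under $\wt W$ onto the disc under some $\wt W'$, by a rotation $z\mapsto\omega z$, and $p=p'$. Hence $\varphi$ maps the stabilizer $\langle u\rangle$ of $\wt W$ onto $\langle u'\rangle$. Since $u^p=c_v$ and $u'^p=c_{v'}$, we get $\varphi(u)=u'$. The equivariance of $\psi$ and \eqref{u} then give $q\equiv q'\pmod p$. So
$$G(z,\tau)=(\omega z,\tau)$$
is equivariant, covers $\psi$, and commutes with the flow of $\wt B_v$. We use this formula for one $\wt W$ in each $\Gamma_v$-orbit and extend by equivariance.

The congruence also shows that the linear map $c_0\mapsto c'_0$, $c_{l+1}\mapsto c'_{l'+1}$ carries $\Lambda$ onto $\Lambda'$. By Lemma \ref{HJ}, $l=l'$, and $c_j,c'_j$ have the same coordinates $(\tau,\sigma)$. Now $G$ preserves $r$ and is a translation in $(\tau,\sigma)$. So it matches the parts over $M_{D_j}$ and $M_{D'_j}$ and commutes with their flows.

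\smallskip
\emph{Step 4: the fibres.} It remains to define $G$ over the preimage $\wt K\subset\wt\Sigma_v$ of $K_D$. For $a\in\wt K$, let $P_a$ be the set of maps from the fibre over $a$ to the fibre over $\psi(a)$ that commute with the flows. The $P_a$ form a principal $\mb R$-bundle over $\wt K$. The group $\Gamma_v$ acts on it by $\mu\mapsto\varphi(\gamma)\mu\gamma^{-1}$, and $c_v$ acts trivially because $\varphi(c_v)=c_{v'}$. As $F_v$ acts freely on $\wt K$, we obtain a principal $\mb R$-bundle over $K_D$. Its sections are exactly the equivariant lifts of $\psi|_{\wt K}$ that commute with the flows, and such lifts are homeomorphisms.

This bundle is trivial, so its sections are real functions on $K_D$. Steps 1 and 3 prescribe such a function on boundary circles of $K_D$. Any continuous extension to $K_D$ defines $G$ on the rest of $\wt B_v$.

\smallskip
The maps so defined agree on the overlaps of the pieces and form a $\varphi$-equivariant homeomorphism. Its quotient $M\to M'$ is a plumbing isomorphism inducing $\varphi$.
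\end{proof}

\subsection{Extension to the tubes}

\begin{prop}\label{four}
Let $g:M\to M'$ be a plumbing isomorphism. For all small $\eta,\eta'$ there is a homeomorphism $\phi:(\mc T_\eta,\mc D)\to(\mc T'_{\eta'},\mc D')$ satisfying (a) and (b) of Definition \ref{exc}, with $\Arg'\circ\,\phi=g\circ\Arg$.
\end{prop}

\begin{proof}
Use the same $\delta$ for both curves. The map $g$ sends $\mb T_s=M_C\cap M_D$ onto a torus $\mb T_{s'}=M_{C'}\cap M_{D'}$ and commutes with both circle actions. Name the coordinates at $s'$ so that $D'=\{y=0\}$. Then on $\mb T_s$
\begin{equation}\label{rot}
g(x,y)=(\alpha x,\beta y),\qquad|\alpha|=|\beta|=1,
\end{equation}
with constants $\alpha,\beta$. Define $\phi_0:N\to N'$ on $N_s$ by the same formula \eqref{rot}, and on $N_D=K_D\times\mb D_\delta$ by extending $g|_{M_D}$ radially. These maps agree on $N_s\cap N_D$, by \eqref{glue}. The homeomorphism $\phi_0$ is holomorphic near the double points and conjugates $\rho_D$ to $\rho_{D'}$ on $N_D$. It sends rays to rays, preserves $t$, and satisfies $\Arg'\circ\,\phi_0=g\circ\Arg$.

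Take $\lambda,\lambda'$ from Lemma \ref{tube}, and $\epsilon>0$ smaller than all their values. Follow $\phi_0$ by the reparametrization of each ray that fixes $[0,\epsilon]$ and maps $[\epsilon,\lambda]$ affinely onto $[\epsilon,\lambda']$. This gives a homeomorphism $\phi:\mc T_\eta\to\mc T'_{\eta'}$ equal to $\phi_0$ near $\mc D$. It has the required properties, because $\Arg$ is constant on every ray and $\rho_D$ is constant on the rays of $N_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g$ from Proposition \ref{three} and $\phi$ from Proposition \ref{four}. The map $\phi$ matches the exceptional components, since these are the spheres. So it descends to an excellent homeomorphism $\Phi:T_\eta\to T'_{\eta'}$. Being holomorphic near the double points, $\phi$ respects the orientations of the tube and of every component of $\mc D$. Finally, $\Arg'\circ\,\phi=g\circ\Arg$ gives $\Phi_*=g_*=\varphi$.
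\end{proof}

\begin{obs}
For the node $xy=0$, the map $E$ is the identity, $X$ is a single edge, and the proof applies as written. One may prefer to blow up a node once. Nodes are the only singular germs with abelian $\Gamma$, so both curves are then nodes. The only chain has $c_1=c_0+c_2$, and this relation replaces Lemma \ref{HJ}. The theorem also holds for smooth germs. There $M=D\times\mb S^1$, and one applies Proposition \ref{four} to the product of an orientation-preserving homeomorphism $(D,0)\to(D',0)$ with the identity.
\end{obs}

\section{Automorphisms of a germ}\label{s5}

The markings of $S$ by itself form its \emph{mapping class group} $\mc G_S$. Lemma \ref{mer} and Theorem \ref{main} identify it.

\begin{cor}
The map $h\mapsto h_*$ is an isomorphism from $\mc G_S$ onto the group of outer automorphisms of $\Gamma$ that preserve meridians.
\end{cor}

This recovers \cite[Th\'eor\`eme 5.1]{MM}, where the automorphisms are also required to preserve the peripheral subgroups. That condition is automatic: the peripheral subgroups are the stabilizers of the leaves, which by Proposition \ref{cent} are the centralizers of the meridians.

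\end{document}
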